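\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm r}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title[Full $L^p$-operator algebras of \'etale groupoids]{Full $L^p$-operator algebras of twisted \'etale groupoids:\\ the sharp threshold for simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

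\begin{abstract}
Bardadyn, Kwa\'sniewski and McKee proved that the full $L^p$-operator algebra of a topologically free \'etale groupoid has the ideal intersection property if $p\in\{1,\infty\}$ or if the groupoid is second countable and amenable. We show that amenability can be replaced by the existence of a conditionally negative definite function whose balls of radius $R$ have at most $\exp(R^{\beta+o(1)})$ elements, precisely when $\beta<\pi/(2\arccos|1-2/p|)$. For the necessity of this bound, equality included, we construct groups acting on CAT(0) square complexes. As a consequence, every interval in $(1,\infty)$ that is closed under H\"older conjugation is the set of exponents at which the full $L^p$-crossed product of some free minimal Cantor system fails to be simple. In particular, the Haagerup property does not suffice for any $1<p<\infty$. Below the threshold we also describe all ideals in the algebras of residually topologically free groupoids.
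\end{abstract}
\maketitle

\section{Introduction}

Simplicity of the full $C^*$-algebra of a second countable Hausdorff \'etale groupoid amounts to three conditions: minimality, topological freeness and injectivity of the regular representation \cite{AS}, \cite{BCFS}. The first two are dynamical. The third is analytic, and one usually obtains it from amenability.

Bardadyn, Kwa\'sniewski and McKee \cite{BKM2} carried the dynamical part over to Banach algebras. Let $\G$ be a Hausdorff \'etale groupoid with unit space $X$ and let $\emptyset\neq P\subseteq[1,\infty]$. By their main theorem, $\G$ is topologically free if and only if every ideal in the full algebra $F^P(\G)$ that meets $C_0(X)$ trivially lies in the kernel of the regular representation $\Lambda_P:F^P(\G)\to F^P_\red(\G)$. When this \emph{hidden ideal} is zero, topological freeness becomes equivalent to the \emph{intersection property}: every non-zero ideal meets $C_0(X)$ non-trivially. This conclusion is reached in \cite{BKM2} for $P\subseteq\{1,\infty\}$ and, using \cite{GL}, for second countable amenable groupoids. The second restriction looks natural, since for a group and $1<p<\infty$ the map $\Lambda_p$ is an isomorphism only in the amenable case \cite{GT}.

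Here we determine, on a natural scale, exactly how much can be given up. From now on, groupoids are Hausdorff, \'etale and $\sigma$-compact, and scalars are complex. A conditionally negative definite (CND) function $\psi$ on $\G$ has \emph{order at most $\beta$} if $\{\psi\le R\}$ meets each fibre in at most $\exp(R^{\beta+o(1)})$ points, uniformly in the fibre. For $1<p<\infty$ put
\[
\theta_p:=\arcsin|1-2/p|,\qquad \beta_p:=\frac{\pi}{\pi-2\theta_p}=\frac{\pi}{2\arccos|1-2/p|}.
\]
Thus $\beta_2=1$, $\beta_4=3/2$, and $\beta_p\to\infty$ as $p$ tends to $1$ or $\infty$.

\begin{thmx}\label{A}
For $1<p<\infty$ and $0\le\beta<\infty$ the following are equivalent:
\begin{enumerate}
\item $\beta<\beta_p$;
\item $\Lambda_p$ is injective on $F^p(\G,\LL)$ for every twisted groupoid $(\G,\LL)$ with a CND function of order at most $\beta$;
\item $C_0(X)\subseteq F^p(\G,\LL)$ has the intersection property for every such twisted groupoid which is topologically free;
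\item $F^p(\Gamma\ltimes X)$ is simple for every free minimal Cantor action of a countable group $\Gamma$ with a CND function of order at most $\beta$.
\end{enumerate}
\end{thmx}

We prove sufficiency under a weaker hypothesis, called \emph{$p$-tameness} (Definition~\ref{tame}). It holds if $p\in\{1,\infty\}$, if $\G$ has a CND function of order less than $\beta_p$, and also if $p\ne2$ and $\G$ has a proper integer-valued CND function. It gives the following extension of the main theorem of \cite{BKM2}.

\begin{thmx}\label{B}
Let $(\G,\LL)$ be a twisted groupoid and assume that $\G$ is $p$-tame for all $p\in P$. Then $\Lambda_P$ is injective on $F^P(\G,\LL)$, and the following are equivalent:
\begin{enumerate}
\item $\G$ is topologically free;
\item $C_0(X)$ is maximal abelian in the full algebra $F^P(\G,\LL)$;
\item $C_0(X)\subseteq F^P(\G)$ has the intersection property.
\end{enumerate}
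If they hold, then $C_0(X)\subseteq F^P(\G,\LL)$ has the intersection property, and $F^P(\G,\LL)$ is simple if and only if $\G$ is minimal.
\end{thmx}

Most of our work goes into the necessity of the bound in Theorem~\ref{A}. The examples show that simplicity can change at any prescribed exponent.

\begin{thmx}\label{C}
Let $P\subseteq(1,\infty)$ be a non-empty interval closed under $p\mapsto p':=p/(p-1)$. There is a free minimal Cantor action of a countable group $\Gamma$ with the Haagerup property such that, for $p\in[1,\infty]$, the algebra $F^p(\Gamma\ltimes X)$ is simple if and only if $p\notin P$.
\end{thmx}

The closest precedent we know of is the theorem of Guentner and Kaminker \cite{GK} that equivariant Hilbert compression greater than $1/2$ implies amenability. It corresponds to the sufficiency of $\beta<\beta_2=1$ for groups. We use several known ideas. The multipliers $e^{-t\psi}$ go back to Haagerup \cite{H}, and their holomorphic continuation on free groups to Pytlik and Szwarc \cite{PS}. We continue them by means of the nonsingular Gaussian actions of \cite{AIM}. The angle $\theta_p$ is the one governing analyticity of symmetric Markov semigroups on $L^p$, see \cite{W}, \cite{LP}. In the examples, estimates valid in all representations are chained into a Cauchy sequence, as in Lafforgue's work on strong property (T) \cite{L}. The CND function is built from walls in the spirit of \cite{AO}.

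Section~\ref{prelim} fixes notation. Section~\ref{mult} contains the proof of Theorem~\ref{B} and a description of ideal lattices. Section~\ref{analysis} supplies the analysis for the examples, which are built in Section~\ref{groups}. In Section~\ref{appl} we deduce Theorems~\ref{A} and~\ref{C} and give an application to $\ell^p$ uniform Roe algebras.

\section{Preliminaries}\label{prelim}

Ideals are closed and two-sided. We put $\Sigma_\theta:=\{se^{i\varphi}:s\ge0,\ |\varphi|\le\theta\}$.

\subsection{Full and reduced algebras}
We follow the notation of \cite{BKM2}. A twist $\LL$ is a Fell line bundle over $\G$, and $r,d$ are the range and domain maps. The full norm $\|f\|_{L^p}$ is the supremum of $\|\pi(f)\|$ over homomorphisms $\pi:C_c(\G,\LL)\to B(L^p(\mu))$ that are $\|\cdot\|_\infty$-contractive on $C_c(U,\LL)$ for each open bisection $U$. It is dominated by Hahn's norm $\|\cdot\|_I$. For $1<p<\infty$ it suffices to use non-degenerate $\pi$ in which $C_0(X)$ acts by multiplication operators \cite[Section 5]{BKM1}. The reduced norm comes from convolution on $\ell^p(\G,\LL)$. Taking suprema over $p\in P$ and completing gives $F^P(\G,\LL)$ and $F^P_\red(\G,\LL)$.

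\begin{thm}[{\cite[3.6, 3.15, 3.16, 5.9--5.11, 5.13]{BKM2}}]\label{known}\leavevmode
\begin{enumerate}
\item The identity on $C_c(\G,\LL)$ extends to a contraction $j$ from $F^P(\G,\LL)$, and from $F^P_\red(\G,\LL)$, into $C_0(\G,\LL)$. On the full algebra $\ker j=\ker\Lambda_P$, and this ideal is zero if $P\subseteq\{1,\infty\}$.
\item Let $\G$ be topologically free and let $S$ be a unital inverse semigroup of open bisections covering $\G$. Let $\pi$ be a homomorphism from $C_c(\G,\LL)$ to a Banach algebra, contractive on $C_c(U,\LL)$ for $U\in S$, whose extension to $C_0(X)$ is injective. Then $\|f\|_\infty\le\|\pi(f)\|$ for all $f$.
\item If $\Lambda_P$ is injective on $F^P(\G,\LL)$ and on $F^P(\G)$, then the remaining assertions of Theorem~\ref{B} hold.
\end{enumerate}
\end{thm}

\subsection{Conditionally negative definite functions}
A continuous $\psi:\G\to[0,\infty)$ is \emph{CND} if $\psi|_X=0$, $\psi(\gamma^{-1})=\psi(\gamma)$, and $\sum_{i,l} t_it_l\psi(\gamma_i^{-1}\gamma_l)\le0$ whenever the $\gamma_i$ have a common range and the real numbers $t_i$ have sum zero. The \emph{order} of $\psi$ on a set $D=D^{-1}\subseteq\G$ is the infimum of all $\beta>0$ such that
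\[
\sup_{x\in X}|\{\gamma\in D: d(\gamma)=x,\ \psi(\gamma)\le R\}|=O(\exp R^\beta).
\]
If $D$ is not mentioned, then $D=\G$.

\begin{defn}\label{tame}
Let $1<p<\infty$. We call $\G$ \emph{$p$-tame} if there are CND functions $\psi$ and $\psi_0$ such that $\psi_0$ is integer-valued, $\psi_0=0$ when $p=2$, and $\psi$ has order less than $\beta_p$ on $\G|_K\cap\{\psi_0\le n\}$ for each compact $K\subseteq X$ and each $n$. By convention every groupoid is $1$-tame and $\infty$-tame.
\end{defn}

\section{Multipliers and the intersection property}\label{mult}

Let $1<p<\infty$, and let $B$ be either $F^p(\G,\LL)$ or $F^p_\red(\G,\LL)$. A continuous function on $\G$ is a \emph{multiplier} if pointwise multiplication by it extends to a bounded operator on $B$.

\begin{prop}\label{gauss}
If $\psi$ is CND and $z\in\Sigma_{\theta_p}$, then $e^{-z\psi}$ is a contractive multiplier.
\end{prop}
\begin{proof}
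For $s=1/p+iy$ we have $s(1-s)=1/(pp')+y^2+iy(1-2/p)$. As $y$ runs over $\R$, the argument of this number fills $[-\theta_p,\theta_p]$. After rescaling $\psi$ we may therefore assume that $z=s(1-s)/2$ with $\operatorname{Re}s=1/p$.

Let $\mathcal H$ be real $\ell^2$, let $(W(v))_{v\in\mathcal H}$ be the isonormal Gaussian process, and let $E_0$ be the $L^p$-space of the probability space it generates. Put $\xi_b:=\exp(W(b)-\|b\|^2/2)$. Then
\begin{equation}\label{coef}
\mathbb E\big[\xi_b^{s}\,\xi_{b'}^{1-s}\big]=e^{-z\|b-b'\|^2},\qquad \|\xi_b^s\|_p=\|\xi_{b'}^{1-s}\|_{p'}=1 .
\end{equation}
For a surjective affine isometry $\alpha(v)=Ov+b$, let $\sigma_\alpha$ be the automorphism of the algebra of random variables given by $W(v)\mapsto W(Ov)-\langle Ov,b\rangle$. Then $\sigma_{\alpha\alpha'}=\sigma_\alpha\sigma_{\alpha'}$ and $\xi_b\sigma_\alpha(\xi_{b'})=\xi_{\alpha(b')}$. The Cameron--Martin formula gives $\mathbb E[\xi_b\sigma_\alpha(F)]=\mathbb E[F]$. Hence $\rho(\alpha)F:=\xi_b^s\sigma_\alpha(F)$ is an isometric representation on $E_0$. Testing on the functions $e^{iW(v)}$ shows that it is strongly continuous.

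For $x\in X$, map $r^{-1}(x)$ into a real Hilbert space $\mathcal H_x$, with total image, so that $x\mapsto0$ and squared distances equal $\psi(\gamma^{-1}\eta)$. Left translation by $\gamma$ induces an affine isometry $\mathcal H_{d(\gamma)}\to\mathcal H_{r(\gamma)}$. Add a copy of $\ell^2$ with the trivial action, and apply the Gram--Schmidt process along a countable cover of $\G$ by bisections. This gives a Borel homomorphism $\gamma\mapsto\alpha_\gamma$ into the isometry group of $\mathcal H$ with $\|\alpha_\gamma(0)\|^2=\psi(\gamma)$.

\emph{Reduced norm.} Put $b(\gamma):=\alpha_{\gamma^{-1}}(0)$. By \eqref{coef}, $\Lambda_p(e^{-z\psi}f)$ is obtained by composing $\Lambda_p(f)\otimes1_{E_0}$ with the contractions $\zeta\mapsto(\zeta(\gamma)\xi^s_{b(\gamma)})_\gamma$ and $\Phi\mapsto(\mathbb E[\Phi(\gamma)\xi^{1-s}_{b(\gamma)}])_\gamma$.

\emph{Full norm.} Let $\pi$ be a non-degenerate representation on $L^p(\mu)$ in which $C_0(X)$ acts by multiplication. Passing to the spectrum of $L^\infty(\mu)$, we may assume that $\pi(\phi)=\phi\circ\mathsf x$ for a measurable map $\mathsf x$ into $X$ that sends finite measures $\nu\ll\mu$ to Radon measures. The same formula defines $\pi(\phi)$ for bounded Borel $\phi$. It also defines an operator $\pi(V)$ on $L^p(\mu;E_0)$ for bounded strongly Borel $V:X\to B(E_0)$.

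Let $U$ be an open bisection and $f\in C_c(U,\LL)$. Extending functions by zero, we have
\[
\pi(f)\,\pi(\phi\circ d|_U^{-1})=\pi(\phi\circ r|_U^{-1})\,\pi(f)
\]
for bounded continuous $\phi$ on $U$, since both sides equal $\pi(\phi f)$. By regularity the displayed identity holds for bounded Borel $\phi$. Taking matrix coefficients, it holds for $B(E_0)$-valued $\phi$, with $\pi(f)\otimes1$ in place of $\pi(f)$. Thus the formula
\[
\widetilde\pi(f):=(\pi(f)\otimes1)\,\pi(\rho\circ\alpha\circ d|_U^{-1})
\]
is multiplicative. It is contractive and compatible with inclusions of bisections. By partitions of unity it defines a representation of $C_c(\G,\LL)$ on the $L^p$-space $L^p(\mu;E_0)$. By \eqref{coef} with $b'=0$, we have $(1\otimes\mathbb E)\widetilde\pi(f)(\zeta\otimes1)=\pi(e^{-z\psi}f)\zeta$. Hence $\|\pi(e^{-z\psi}f)\|\le\|f\|_{L^p}$.
\end{proof}

\begin{lem}\label{laplace}
For $0<\beta<\beta_p$ there is a finite complex measure $\nu$ on $\Sigma_{\theta_p}$ such that $e^{-\lambda^\beta}=\int e^{-\lambda z}\,d\nu(z)$ for $\lambda\ge0$.
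\end{lem}
\begin{proof}
For $\beta\le1$ use Bernstein's theorem on completely monotone functions. Otherwise pick $\varphi$ with $\pi/2-\theta_p<\varphi<\pi/(2\beta)$ and put $h(u):=e^{-u^\beta}-e^{-u}$. For $\lambda>0$ we have $h(\lambda)=\frac1{2\pi i}\int_{\partial\Sigma_\varphi}h(u)(u-\lambda)^{-1}du$. If $\arg u=\pm\varphi$ and $\omega:=e^{\pm i\theta_p}$, then $\operatorname{Re}(\omega u)<0$ and
\[
(\lambda-u)^{-1}=\omega\int_0^\infty e^{-\lambda s\omega}e^{s\omega u}\,ds .
\]
This is the Laplace transform of a measure on $\Sigma_{\theta_p}$ of total variation $|u\cos(\varphi+\theta_p)|^{-1}$. Since $h(u)/u$ is integrable on $\partial\Sigma_\varphi$, the assertion follows.
\end{proof}

\begin{thm}\label{synth}
If $\G$ is $p$-tame, then every $a\in B$ belongs to the closure $B_a$ in $B$ of the space of pointwise products $\{k\,j(a):k\in C_c(\G)\}\subseteq C_c(\G,\LL)$.
\end{thm}
\begin{proof}
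For a multiplier $m$ we have $B_{ma}\subseteq B_a$. Since $C_c(X)$ contains an approximate unit for $B$, we may assume that $a$ is a limit of sections in $C_c(\G,\LL)$ that vanish outside $\G|_K$, for one compact $K$.

Let $p\neq2$. By Proposition~\ref{gauss}, $w^{\psi_0}$ is a contractive multiplier for $w$ in the interior of $\{0\}\cup\exp(-\Sigma_{\theta_p})$. This is a connected open set containing $[0,1)$. For $f\in C_c(\G,\LL)$, the function $w\mapsto w^{\psi_0}f$ is a polynomial. By Cauchy's estimates each $1_{\{\psi_0=n\}}$ is a multiplier, and $w\mapsto w^{\psi_0}a$ is holomorphic with Taylor coefficients $1_{\{\psi_0=n\}}a$. By the identity theorem it takes values in their closed linear span. It tends to $a$ as $w\nearrow1$.

So, for any $p$, we may assume that $a$ is a limit of sections $f_l\in C_c(\G,\LL)$ vanishing outside $D:=\G|_K\cap\{\psi_0\le n\}$. Choose $\beta<\beta_p$ larger than the order of $\psi$ on $D$. By Lemma~\ref{laplace}, the functions
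\[
m_\eps:=e^{-(\eps\psi)^\beta}=\int e^{-\eps z\psi}\,d\nu(z)
\]
are multipliers of norm at most $\|\nu\|$. Hence $m_\eps a\to a$ as $\eps\to0$. If $f\in C_c(\G,\LL)$ vanishes outside $D$, then $\|m_\eps f\|_B\le\|m_\eps f\|_I\le C_\eps\|f\|_\infty$ by the choice of $\beta$. Take $k_l\in C_c(\G)$ with $k_lj(a)\to j(a)$ uniformly. Then $m_\eps a=\lim m_\eps f_l=\lim m_\eps k_lj(a)\in B_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorems~\ref{synth} and~\ref{known}(1), $j$ is injective on $F^p(\G,\LL)$ for all $p\in P$ and all twists. Since $F^P(\G,\LL)$ embeds isometrically into $\prod_{p\in P}F^p(\G,\LL)$, the map $\Lambda_P$ is injective. Now apply Theorem~\ref{known}(3).
\end{proof}

\begin{thm}\label{lattice}
Assume that $\G$ is $p$-tame and that $\G|_Y$ is topologically free for every closed invariant $Y\subseteq X$. Then $U\mapsto I_U:=\overline{C_c(\G|_U,\LL)}$ is a bijection from the open invariant subsets of $X$ onto the ideals of $B$.
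\end{thm}
\begin{proof}
The map $j$ recovers $U$ from $I_U$. Let $I$ be an ideal. Then $I\cap C_0(X)=C_0(U)$ with $U$ invariant \cite[Lemma 5.4]{BKM2}, and $I_U\subseteq I$. Put $Y:=X\setminus U$. Every section in $C_c(\G,\LL)$ that vanishes on $\G|_Y$ lies in $I_U$. So the quotient map induces a homomorphism $C_c(\G|_Y,\LL)\to B/I$. By Tietze's theorem it satisfies the hypotheses of Theorem~\ref{known}(2), with $S$ consisting of the restrictions of the open bisections of $\G$. Hence $j(a)$ vanishes on $\G|_Y$ for $a\in I$, and $a\in B_a\subseteq I_U$ by Theorem~\ref{synth}.
\end{proof}

\section{Radial elements and exponential sums}\label{analysis}

In this section and the next we fix $p_0\in(1,2)$ and put
\[
P:=[p_0,p_0'],\qquad \theta:=\theta_{p_0},\qquad\beta:=\beta_{p_0},\qquad\kappa:=\sin\theta .
\]
We want a Cauchy sequence in a group algebra whose supports escape to infinity and whose limit is not zero. Here we build its coefficients. Let $Q_m$ be the free product of $m$ copies of $\Z/2$, with word length $|\cdot|$. Let $S_l\in\C Q_m$ be the uniform probability measure on the sphere of radius $l$. In the proofs of the next two lemmas, $c$ and $C$ are positive constants that may change from line to line.

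\begin{lem}\label{radial}
For $\theta<\theta_1<\pi/2$ there are $m\geq3$, an even $A\geq2$ and $C$ such that, for every polynomial $\rho(z)=\sum\rho_nz^n$, we have in $\C Q_m$
\[
\Big\|\sum_n\rho_nS_{An+1}\Big\|_{L^P}\le C\sup_{0\ne\tau\in\Sigma_{\theta_1}}\frac{|\rho(e^{-\tau})|}{\min(|\tau|,1)} .
\]
\end{lem}
\begin{proof}
Let $K$ be the closed convex hull of the numbers $\cosh(\kappa'u+i\varphi)/\cosh u$, where $u,\varphi\in\R$ and $\kappa'\in[-\kappa,\kappa]$. They tend to zero as $|u|\to\infty$ and, apart from $\pm1$, have modulus less than one. So $K\setminus\{\pm1\}$ lies in the open unit disc. By the Cauchy--Schwarz inequality,
\[
\kappa\cosh(\kappa'u)|\cos\varphi|+\sqrt{1-\kappa^2}\,|\sinh(\kappa'u)\sin\varphi|\le\big(\kappa^2+\sinh^2(\kappa'u)\big)^{1/2}\le\kappa\cosh u .
\]
Thus $K\subseteq(1-\Sigma_\theta)\cap(-1+\Sigma_\theta)$.

Let $s$ be an isometric involution of an $L^p$-space, $p\in P$. Let $\xi$ be a unit vector with norming functional $\xi^*=|\xi|^{p-2}\bar\xi$, and put $\eta:=s\xi$. Then $\eta^*=\xi^*\circ s$, so $\xi^*(s\xi)=\int\frac12(\eta\xi^*+\xi\eta^*)$. Where $\xi\eta\ne0$, write $|\eta|^p=te^u$, $|\xi|^p=te^{-u}$ and $\varphi=\arg(\eta/\xi)$. There the integrand equals $t\cosh((2/p-1)u+i\varphi)$, while the probability density $\frac12(|\xi|^p+|\eta|^p)$ equals $t\cosh u$. Elsewhere the integrand is zero. Hence $\xi^*(s\xi)\in K$. Consequently, for every isometric $L^p$-representation $\pi$ of $Q_m$, the numerical range of $T:=\pi(S_1)$ lies in $K$. Therefore $\|(\zeta-T)^{-1}\|\le1/\operatorname{dist}(\zeta,K)$ for $\zeta\notin K$.

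Fix $\theta'\in(\theta,\theta_1)$. Let $K'$ be the intersection of $(1-\Sigma_{\theta'})\cap(-1+\Sigma_{\theta'})$ with the convex hull of $\{\pm1\}\cup\{|w|\le\varrho\}$. Here $\varrho<1$ is so large that $K\setminus\{\pm1\}$ lies in the interior of $K'$ and $\arcsin\varrho>\theta'$. Put $\delta(w):=\operatorname{dist}(w,\{\pm1\})$. Outside the interior of $K'$ we have $\operatorname{dist}(w,K)\ge c\delta(w)$ and $|1-w^2|/|w|\le C\delta(w)$. So for large $m$ the function $\zeta(w):=w+(1-w^2)/(mw)$ satisfies $\operatorname{dist}(\zeta(w),K)\ge c\delta(w)$ there.

The relations $S_1S_l=(1-\frac1m)S_{l+1}+\frac1mS_{l-1}$, $l\ge1$, give for large $|w|$
\[
G(w):=\sum_{l\ge0}\pi(S_l)w^{-l-1}=\Big(1-\frac1m-\frac{T}{mw}\Big)(\zeta(w)-T)^{-1}.
\]
Thus $G$ extends holomorphically to the complement of $K'$, with $\|G(w)\|\le C/\delta(w)$ up to the boundary. We may assume that $\rho(1)=0$. Then
\[
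\sum_n\rho_n\pi(S_{An+1})=\frac1{2\pi i}\int_{\partial K'}w\rho(w^A)G(w)\,dw .
\]
For $w\in\partial K'$ near $\pm1$ we have $w^A=e^{-\tau}$, where $\tau=-A\log(\pm w)\in\Sigma_{\theta_1}$ and $|\tau|\le CA\delta(w)$. The remaining points of $\partial K'$ stay away from the unit circle. Since $\exp(-\Sigma_{\theta_1})$ contains a punctured disc about $0$, it contains their $A$-th powers for large even $A$. The estimate follows.
\end{proof}

\begin{lem}\label{approx}
Let $0<\theta_1<\theta_2<\pi/2$ and $N\ge2$. There is $C\geq1$ with the following property. Let $0<\eps\le1\le\lambda\in\eps\N$. Let $F$ be continuous on $\Sigma_{\theta_2}$ and holomorphic inside, with $|F(t)|\le|t|^N$ everywhere and $|F(t)|\le|t|^Ne^{-2\lambda|t|}$ for $|t|\ge1/(C\eps)$. Then there is a sum $f(t)=\sum_\ell f_\ell e^{-\ell t}$ over $\ell\in\eps\Z\cap[\lambda,C\lambda]$ such that $\sum|f_\ell|\le C^{\lambda/\eps}$ and
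\[
|F(t)-f(t)|\le C\lambda^{1-N}\min(|t|,1/\eps)\,|e^{-\lambda t}|,\qquad t\in\Sigma_{\theta_1}.
\]
\end{lem}
\begin{proof}
Let $z=e^{-\tau}$ with $0\neq\tau=x+iy\in\Sigma_{\theta_1}$. Then $|1-z|\le2$, and $1-z\in\Sigma_{\theta_1}$ because $|\sin y|/(e^x-\cos y)\le|y|/x$. Put $\varphi:=(\theta_1+\theta_2)/2$ and $L_\pm(z):=1\mp i\eta e^{\mp i\varphi}(1-z)$. For small $\eta,s_0>0$ we get
\begin{equation}\label{Lpm}
|L_\pm(z)|\le1,\qquad |L_\pm(\zeta)|\ge e^{cs}\quad\text{for }\zeta=\exp(-se^{\pm i\theta_2}),\ 0\le s\le s_0 .
\end{equation}
In particular $|\zeta-z|\ge cs$. We take $s_0\le1$ so small that $\Sigma_{\theta_1}$ is at distance more than $s_0$ from $2\pi i\Z\setminus\{0\}$, and we require $C\geq2/s_0$.

Put $M:=\lambda/\eps$, $\delta:=\eps^{-N}M^{1-N}=\lambda^{1-N}/\eps$ and $g(\omega):=e^{M\omega}F(\omega/\eps)/(1-e^{-\omega})$. On $\Sigma_{\theta_2}$ the quantities $|1-e^{-\omega}|$ and $\min(|\omega|,1)$ are comparable. Hence
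\[
|g(\omega)|\le C\eps^{-N}|\omega|^{N-1}e^{M|\omega|}\ \text{ if }|\omega|\le s_0,\qquad |g(\omega)|\le C\delta\ \text{ if }|\omega|\ge s_0/2 .
\]
Let $I(z):=\frac1{2\pi i}\int g(\omega)(\zeta-z)^{-1}d\zeta$, where $\zeta=e^{-\omega}$ and $\omega$ runs over the two straight sides of the positively oriented boundary of $\Sigma_{\theta_2}\cap\{|\omega|\le s_0\}$. We claim that $|I(z)-g(\tau)|\le C\delta$. Indeed, for some $\varrho\in\{s_0/2,s_0\}$ the point $z$ is at distance at least $c$ from the image of the arc $|\omega|=\varrho$. Up to $O(\delta)$, then, $I(z)$ is the integral over the whole boundary of $\Sigma_{\theta_2}\cap\{|\omega|\le\varrho\}$. By Cauchy's formula this integral is $g(\tau)$ if $|\tau|<\varrho$. Otherwise it is zero, and $g(\tau)=O(\delta)$.

Put $n:=\lceil2M/c\rceil$, with $c$ from \eqref{Lpm}. In $I(z)$ replace $(\zeta-z)^{-1}$ by
\[
\frac{1-(L_\pm(z)/L_\pm(\zeta))^n}{\zeta-z}
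\]
on the respective sides. The result is a polynomial $q$ of degree less than $n$, and
\[
|I(z)-q(z)|\le C\eps^{-N}\int_0^\infty s^{N-2}e^{-Ms}\,ds\le C\delta .
\]
So $f(t):=e^{-\lambda t}(1-e^{-\eps t})q(e^{-\eps t})$ approximates $F$ as required. Finally, $|q|\le C\delta\le CM$ on a fixed disc about $0$, and Cauchy's estimates bound the sum of the moduli of its coefficients by $C^M$.
\end{proof}

\begin{prop}\label{sequence}
Let $\sigma>1$ and $\lambda_k:=\lceil\sigma^k\rceil$. For all large $k$ there are a power $\eps_k$ of $1/2$, an integer $3\le m_k\le k$, an even integer $2\le A_k\le k$, and a function $c_k:\R\to\C$ supported in $\eps_k\Z\cap[\lambda_k,k\lambda_k]$ such that:
\begin{enumerate}
\item $\eps_k$ is non-increasing, $\lambda_k/\eps_k=\sigma^{\beta k+o(k)}$, and $\|c_k\|_1\le k^{\lambda_k/\eps_k}$;
\item $\sum_\lambda c_k(\lambda)e^{-\lambda}$ converges to a non-zero limit;
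\item with $\ell_k(\lambda):=A_k(\lambda-\lambda_{k-1})/\eps_k+1$, the elements
\[
R_k:=\sum_\lambda\big(c_k(\lambda)-c_{k-1}(\lambda)\big)S_{\ell_k(\lambda)}\in\C Q_{m_k}
\]
satisfy $\sum_k\|R_k\|_{L^P}<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix an integer $N>\beta$. Choose $1<\alpha_0<\alpha_1<\cdots$ tending to $\pi/(2\theta)$, so that $1/(\alpha_i-1)\to\beta-1$. Choose angles $\theta<\varphi_i<\varphi_i'<\pi/(2\alpha_i)$ with $\varphi_i$ decreasing. Let $C_i$ bound the constants $m,A,C$ of Lemma~\ref{radial} for $\varphi_i$ and the constant of Lemma~\ref{approx} for $\varphi_i,\varphi_i'$. We use the functions
\[
F_i(t):=t^N\exp\Big(-\sum_{l=1}^i\eta_lt^{\alpha_l}\Big).
\]
Here $\eta_1:=1$, $k_1:=1$, and for $i\geq2$ we choose first $k_i$ and then $\eta_i>0$, as follows. Since $\alpha_{i-1}>\alpha_{i-2}$, there is an integer $k_i>\max(k_{i-1},C_i)$ such that
\[
|\exp(-\eta_{i-1}t^{\alpha_{i-1}})|\le e^{-2\lambda_k|t|}\quad\text{if } k\ge k_i,\ t\in\Sigma_{\varphi_i'},\ |t|\ge C_i^{-1}\lambda_k^{1/(\alpha_{i-2}-1)} .
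\]
On $\Sigma_{\varphi_i'}$ we have $|F_i-F_{i-1}|\le\eta_i|t|^{\alpha_i}|F_{i-1}|$, and $F_{i-1}$ decays faster than any exponential. So we can take $\eta_i\le2^{-i}$ such that on this sector
\[
|F_i(t)-F_{i-1}(t)|\le\lambda_{k_i}^{1-N}\min(|t|,1)\,e^{-\lambda_{k_i}|t|}.
\]

For $k\ge k_2$ define $i(k)$ by $k_{i(k)}\le k<k_{i(k)+1}$. Let $\eps_k$ be the largest power of $1/2$ with $\eps_k\le\lambda_l^{-1/(\alpha_{i(l)-2}-1)}$ for all $k_2\le l\le k$. Then $\eps_k=\sigma^{(1-\beta)k+o(k)}$. Lemma~\ref{approx} applies to $F_{i(k)}$, $\lambda_k$, $\eps_k$ and gives $f_k(t)=\sum c_k(\lambda)e^{-\lambda t}$. Take $m_k,A_k$ from Lemma~\ref{radial} for $\varphi_{i(k)}$. Since $C_{i(k)}\le k$, we get (1). Also $f_k(1)\to\exp(-\sum\eta_l)$, which is (2).

Write $f_k(t)-f_{k-1}(t)=e^{-\lambda_{k-1}t}\rho_k(e^{-\eps_kt})$ with a polynomial $\rho_k$. The estimates above give
\[
|\rho_k(e^{-\tau})|\le3k\lambda_{k-1}^{1-N}\eps_k^{-1}\min(|\tau|,1),\qquad\tau\in\Sigma_{\varphi_{i(k)}}.
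\]
By Lemma~\ref{radial}, $\|R_k\|_{L^P}\le\sigma^{(\beta-N)k+o(k)}$, which proves (3).
\end{proof}

\section{Groups of critical order}\label{groups}

We keep $P$, $\beta$ and $\kappa$ from Section~\ref{analysis}, and write $\mathbf 1$ for the trivial character of a full group algebra.

\begin{thm}\label{critical}
There are a countably infinite group $\Gamma$, a CND function $\psi$ on $\Gamma$ of order at most $\beta$, and $a\in F^P(\Gamma)$ such that $j(a)=0$ and $\mathbf1(e^{-\psi}a)\ne0$.
\end{thm}

The element $a$ will be a limit of elements $a_k$ in which the mass $c_k(\lambda)$ is spread over group elements with $\psi=\lambda$. The relations of $\Gamma$ will force $a_k-a_{k-1}$ to behave like $R_k$ in every representation.

\subsection{The square complex}
Put $\vartheta:=1-\kappa$. Choose $\sigma\in(1,3/2)$ with $32(\sigma^{2\beta}-\sigma^{-2\beta})<\vartheta$ and apply Proposition~\ref{sequence}. Below, $k\ge k_0$ for a sufficiently large $k_0$. Put
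\[
b_k:=\Big\lceil\sup_l\ l^4\lambda_l\eps_l^{-1}\sigma^{-2\beta\max(l-k,0)}\Big\rceil,\qquad n_k:=2^{4b_k}.
\]
Then $b_k$ is non-decreasing, $b_{k+1}\le\sigma^{2\beta}b_k+1$, and
\begin{equation}\label{bk}
k^4\lambda_k/\eps_k\le b_k=\sigma^{\beta k+o(k)} .
\end{equation}
Choose $T_k\subseteq\eps_k\Z\cap[\lambda_k,2k\lambda_k]$ containing the support of $c_k$, with $|T_k|$ a power of $2$. Note that $\log|T_k|=O(k)$.

Take disjoint sets $\mathcal C_k$ of $n_k$ \emph{cells of level $k$}. Call the elements of $\mathcal S_k:=\mathcal C_k\times\mathcal C_{k+1}$ \emph{squares}. Give each of them a \emph{type} in $T_k$, so that all types occur equally often in every row and every column. Regard $T_{k-1}$ and $T_k$ as disjoint. A cell of level $k$ then belongs to $n_{k+1}/|T_k|$ squares of each type in $T_k$, and to $n_{k-1}/|T_{k-1}|$ squares of each type in $T_{k-1}$. For $k=k_0$ the latter types are omitted.

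We next define a graph $\Theta_k$, mostly suppressing $k$ from the notation. Let $\mathbb K$ be the field with $q:=2^{b_{k+1}+1}$ elements and put $J:=\mathbb K^2$. Let $Y$ be a quotient of $(\mathbb K,+)$ of order $2^{\lfloor\vartheta b_k/4\rfloor}$. For $x,u\in J$ let
\[
y(x,u):=\text{the image of }x_1u_2+u_1\text{ in }Y .
\]
Each value is taken $16n_{k+1}/|Y|$ times. Choose disjoint sets $Y_\lambda\subseteq Y$, for $\lambda\in T_{k-1}\sqcup T_k$, such that $|y^{-1}(Y_\lambda)|$ is the number of squares of type $\lambda$ containing a given cell of level $k$. This is possible: the required sizes have sum at most $|Y|/8$, they are powers of $2$, and the choice of $\sigma$ gives
\begin{equation}\label{Ysize}
\log_2|Y_\lambda|\ge\vartheta b_k/4-4(b_{k+1}-b_{k-1})-O(k)\ge\vartheta b_k/8 .
\end{equation}
Put $Q:=Q_{m_k}$. Choose a map $g$ that sends each $Y_\lambda$ to the sphere of radius $\ell_k(\lambda)$ in $Q$, with fibres whose sizes differ by at most one. These radii are odd.

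The vertex set of $\Theta_k$ is the direct power $Z:=Q^J$. For $g\in Q$ let $g_u\in Z$ denote $g$ placed in coordinate $u$. Consider the surjective homomorphism
\[
h:Z\to J\times\Z/2,\qquad h(z):=\sum_{u\in J}|z_u|\,(u,1),
\]
and put $V:=\ker h$. Denote the first component of $h(z)$ by $x(z)$, and call $z$ even or odd according to the second. If $z$ is even and $y:=y(x(z),u)\in Y_\lambda$, join $z$ to $z\,g(y)_u$ by an edge of \emph{type $\lambda$} and \emph{direction $u$}. The graph $\Theta_k$ is simple and bipartite. Moreover,
\begin{equation}\label{matching}
\text{every vertex lies on at most one edge of each direction.}
\end{equation}
For an odd vertex $z'$ this holds because the even end $z$ of such an edge satisfies $x(z)=x(z')+u$, which determines $y$. The group $V$ acts freely on $\Theta_k$ from the left. Its orbits of edges of type $\lambda$ correspond to the pairs in $y^{-1}(Y_\lambda)$. For each cell $C$ of level $k$, fix a type-preserving bijection between the edges of $V\backslash\Theta_k$ and the squares containing $C$.

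Now form a complex of unit Euclidean squares. It has a vertex $*$ and one vertex for each cell. A cell $C$ of level $k$ is joined to $*$ by one edge for each vertex of $V\backslash\Theta_k$. A square $(C,C')$ determines an even and an odd edge from $*$ to $C$, and likewise to $C'$. Attach it along these four edges, so that the even edges meet in one corner at $*$ and the odd edges meet in the opposite corner. The link of $C$ is $V\backslash\Theta_k$. Make this a complex of groups by placing $V$ at $C$ and trivial groups elsewhere. The twisting elements at the corners of $C$ are those describing the covering $\Theta_k\to V\backslash\Theta_k$.

The link of $C$ in the local development is $\Theta_k$. The link of $*$ is bipartite, by the parity of the level. It is simple, because two cells share at most one square. So all these links have girth at least $4$, and the complex of groups is non-positively curved. Such a complex of groups, with finitely many shapes of cells, is developable and its simply connected development is CAT(0) \cite[Theorem III.$\mathcal C$.4.17]{BH}. Let $\XX$ be this development and let $\Gamma$ be the fundamental group, which is countably infinite.

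The group $\Gamma$ acts freely on the squares of $\XX$. It acts freely and transitively on the vertices over $*$, which we identify with $\Gamma$. We call the other vertices \emph{cones}. A cone of level $k$ has stabilizer isomorphic to $V$, and its neighbours form a subset of $\Gamma$ that is $V$-equivariantly identified with $Z$. For $s\in\mathcal S_k$ put $\gamma_s:=v^{-1}v'$, where $v,v'\in\Gamma$ are the even and the odd corner of any lift of $s$.

\subsection{Walls}
Put $\mu_k:=\lambda_{k-1}-\eps_k/A_k$. We may assume that $\lambda_k\le2\mu_k$. On the neighbours of a cone $C$ of level $k$ consider the metric
\[
d_C(z,z'):=\sum_{u\in J}\Big(\frac{\eps_k}{A_k}|z_u^{-1}z_u'|+\mu_k1_{\{z_u\ne z_u'\}}\Big).
\]
An edge of $\Theta_k$ of type $\lambda$ has length exactly $\lambda$.

\begin{lem}\label{walls}
There is a CND function $\psi$ on $\Gamma$ of order at most $\beta$ such that $\psi(\gamma_s)$ equals the type of $s$, for every square $s$.
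\end{lem}
\begin{proof}
\emph{Construction.} A \emph{cut} is an unordered partition into two parts. For each $u\in J$ consider two families of cuts of $Z$ that depend only on $z_u$. The first has one cut for each edge of the Cayley tree of $Q$, repeated over an interval of length $\eps_k/A_k$. The second is indexed by the subsets of $Q$, with the fair coin-tossing measure scaled to total mass $2\mu_k$. Together these form a $V$-invariant, non-atomic, $\sigma$-finite standard measure space $\Omega_C$. The cuts separating $z$ from $z'$ have measure $d_C(z,z')$. By \eqref{matching}, the edges crossed by one cut are pairwise disjoint.

A square of $\XX$ has two opposite corners at cones $C,C'$, and it determines edges of equal length in their links. Choose, $\Gamma$-equivariantly, a measure-preserving Borel bijection between the cuts crossing these two edges. A \emph{wall} is a class of the resulting equivalence relation on $\bigsqcup_C\Omega_C$.

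Draw a wall in $\XX$ by placing each cut at its cone and joining matched cuts by the diagonal $CC'$. Below, a diagonal always joins two cones. Edges of a link have angular length $\pi/2$, so midpoints of disjoint edges are at angular distance at least $\pi$. Hence reduced paths in a wall are local geodesics, and therefore geodesics. So a wall is an embedded convex tree, and it contains at most one cut from each $\Omega_C$. Enumerate the cones and represent each wall by its cut at the first cone it meets. This gives a measure on the set of walls for which every inclusion of an $\Omega_C$ preserves measure. In particular, the measure is $\Gamma$-invariant.

Given a wall, represent each of its cuts by a $\Z/2$-valued function. Assign to an edge $vC$ of $\XX$ the value of this function at $v$, or zero if the wall misses $C$. This cochain vanishes on the boundary of each square, so it is a coboundary. Thus the wall determines a partition of $\Gamma$. It induces the given cut at each cone of the wall and does not split the neighbours of any other cone. Let $\psi(v^{-1}v')$ be the measure of the set of walls separating $v$ from $v'$. This is a squared $L^2$-distance between indicator functions, so $\psi$ is CND. It equals $d_C(v,v')$ for neighbours of $C$, which gives the values $\psi(\gamma_s)$.

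\emph{A lower bound.} A \emph{step} is a triple $(v,C,v')$, where $v\ne v'$ are neighbours of a cone $C$. If $C$ has level $k$, the \emph{cost} of the step is $d_C(v,v')/(33k)$. We claim that each $\gamma\in\Gamma$ is joined to $1$ by a sequence of steps of total cost at most $\psi(\gamma)$.

Consider the geodesic from $1$ to $\gamma$. Removing the cones and diagonals splits $\XX$ into open regions, one around each $v\in\Gamma$. Label the points of the geodesic by their regions. Label an open diagonal contained in the geodesic by either adjacent region. The label changes at finitely many points, and each of them gives a step.

If the geodesic crosses an open diagonal transversally, take all walls containing this diagonal. Their measure is at least the cost of the step.

Suppose that the geodesic passes through a cone $C$ of level $k$. Let $e^-,e^+$ be the smallest closed simplices of the link containing its two directions. They contain the two labels $z^-,z^+$. They are disjoint, since the directions are at distance at least $\pi$. The vertex sets of $e^\pm$ are product subsets of $Q^J$, so their projections to some coordinate are disjoint. A random subset of $Q$ separates these two projections with probability at least $1/8$. Take the walls whose cuts at $C$ have $e^-$ entirely on one side and $e^+$ entirely on the other. Edges of $\Theta_k$ have length at most $4k\mu_k$, so these walls have measure at least
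\[
\max\big(\mu_k/4,\ d_C(z^-,z^+)-8k\mu_k\big)\ge d_C(z^-,z^+)/(33k).
\]

In both cases the point in question is isolated in the intersection of a chosen wall with the geodesic. By convexity it is the whole intersection. So the families chosen for different steps are disjoint. Each chosen wall separates the ends of exactly one step, and hence separates $1$ from $\gamma$. This proves the claim.

\emph{Counting.} We count the steps from $1$ of cost at most $R$. Such a step of level $k$ has length at most $D:=33kR$, and $\mu_k\le D$. Hence $\sigma^k\le R^{1+o(1)}$. There are $2q^2n_k=e^{O(b_k)}$ cones of level $k$ adjacent to $1$. Listing the changed coordinates and then the words in them, we see from \eqref{bk} that a $d_C$-ball of radius $D$ has at most
\[
(|J|+1)^{D/\mu_k}(2m_k+1)^{DA_k/\eps_k}=\exp O(b_kD/\mu_k)
\]
points. Since $b_k/\mu_k=\sigma^{(\beta-1)k+o(k)}$, there are at most $\exp(R^{\beta+o(1)})$ such steps in total.

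Let $\beta'>\beta$. For large $t$, the sum of $\exp(-t\,\mathrm{cost}^{\beta'})$ over all steps from $1$ is at most $1/2$. The function $R\mapsto R^{\beta'}$ is superadditive, so the claim gives $\sum_\gamma\exp(-t\psi(\gamma)^{\beta'})\le\sum_{n\geq0}2^{-n}$. Hence $\psi$ has order at most $\beta$.
\end{proof}

\subsection{An element of the hidden ideal}
Write $\avg$ for the average of a finite family, and put
\[
a_k:=\sum_{\lambda\in T_k}c_k(\lambda)\avg\{\gamma_s:s\in\mathcal S_k\text{ has type }\lambda\}\in\C\Gamma .
\]

\begin{lem}\label{cauchy}
We have $\|a_k-a_{k-1}\|_{L^P}\le2\|R_k\|_{L^P}+2^{-\vartheta b_k/8+o(b_k)}$.
\end{lem}
\begin{proof}
For $y\in Y_\lambda$ put $w_y:=c_k(\lambda)/|Y_\lambda|$ if $\lambda\in T_k$, and $w_y:=-c_{k-1}(\lambda)/|Y_\lambda|$ if $\lambda\in T_{k-1}$. Terms involving other $y$ are omitted below. By \eqref{bk}, both $\sum|w_y|$ and the sizes of the spheres of radii $\ell_k(\lambda)$ are at most $2^{o(b_k)}$. So \eqref{Ysize} gives
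\begin{equation}\label{round}
\Big\|\sum_yw_yg(y)-R_k\Big\|_1\le2^{-\vartheta b_k/8+o(b_k)} .
\end{equation}
For $C\in\mathcal C_k$ let $s(x,u)$ be the square of $C$ that corresponds to $(x,u)$. Then $a_k-a_{k-1}$ is the average over $C\in\mathcal C_k$ of
\[
a_C:=\frac{|Y|}{|J|^2}\sum_{x,u\in J}w_{y(x,u)}\gamma_{s(x,u)} .
\]
It suffices to estimate $a_C$. Fix a cone over $C$, identify its stabilizer with $V$, and let $\iota:Z\to\Gamma$ be the equivariant parametrization of its neighbours.

Let $\pi$ be an isometric representation of $\Gamma$ on an $L^p$-space $E$, $p\in P$. Let $\widetilde E$ be the space of all $\Phi:Z\to E$ with $\Phi(vz)=\pi(v)\Phi(z)$ for $v\in V$. With the normalized $\ell^p$-norm over $V\backslash Z$ it is an $L^p$-space. The group $Z$ acts on it isometrically by right translations $\mathsf R$. Define
\[
M\Phi(z):=\frac{|Y|}{|J|}\sum_{u\in J}w_{y(x(z),u)}\,\Phi\big(z\,g(y(x(z),u))_u\big).
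\]
If $\Phi(z)=\pi(\iota(z))\xi$, then $\pi(a_C)\xi$ is the average of $\pi(\iota(z))^{-1}M\Phi(z)$ over the even cosets. Hence $\|\pi(a_C)\|\le2\|M\|$.

Fourier expansion on $Y$ gives
\begin{equation}\label{fourier}
M=\sum_{\chi\in\widehat Y}\sum_yw_y\chi(y)\avg_{u\in J}W_u^{\chi,y},\qquad W_u^{\chi,y}\Phi(z):=\chi\big(y(x(z),u)\big)\,\Phi(z\,g(y)_u).
\end{equation}
The trivial character contributes $\avg_u\sum_yw_y\mathsf R(g(y)_u)$. Its norm is at most $\|\sum_yw_yg(y)\|_{L^P}$, which is controlled by \eqref{round}.

Fix $y$ and $\chi\ne1$, and regard $\chi$ as a character of $\mathbb K$. Since $|g(y)|$ is odd, $x(z\,g(y)_u)=x(z)+u$. So the invertible isometries $W_u:=W_u^{\chi,y}$ satisfy
\begin{equation}\label{heis}
W_uW_{u'}=\chi(u_1u_2'+u_1'u_2)\,W_{u'}W_u .
\end{equation}
This $\{\pm1\}$-valued bicharacter is non-degenerate. We claim that $\|\avg_uW_u\|\le q^{-\vartheta/2}$.

Consider first an irreducible family of unitaries on a Hilbert space satisfying \eqref{heis}. Each $W_uW_{u'}W_{u+u'}^{-1}$ is central, hence scalar. So the $W_u$ span a full matrix algebra. For $u\ne u'$, the operator $W_u^*W_{u'}$ anticommutes with some $W_{u''}$ and thus has trace zero. Therefore the $q^2$ operators $W_u$ are orthogonal and the space has dimension $q$. The Hilbert--Schmidt norm of $\avg_uW_u$ is then $q^{-1/2}$.

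Now let $H$ be the group with generators $\mathsf w_u$ and a central involution $\mathsf z$, subject to \eqref{heis} with $\mathsf z$ in place of $-1$. The element $f:=\frac12(1-\mathsf z)\avg_u\mathsf w_u$ has $\|f\|_1\le1$ and $\|f\|_{C^*(H)}\le q^{-1/2}$. By the Riesz--Thorin theorem, its convolution norm on $\ell^p(H)$ is at most $q^{-\vartheta/2}$. The group $H$ is nilpotent, hence amenable. By transference \cite{CW}, this convolution norm dominates the norm of $f$ in every isometric $L^p$-representation. The claim follows.

The non-trivial characters therefore contribute at most $|Y|q^{-\vartheta/2}\sum|w_y|\le2^{-\vartheta b_k/4+o(b_k)}$ to the norm of \eqref{fourier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical}]
Take $\psi$ from Lemma~\ref{walls}. By Lemma~\ref{cauchy} and Proposition~\ref{sequence}(3), the sequence $a_k$ converges to some $a\in F^P(\Gamma)$. Since $a_k$ is supported in $\{\psi\ge\lambda_k\}$, it tends to zero pointwise, and so $j(a)=0$. Finally, $\mathbf1(e^{-\psi}a_k)=\sum_\lambda c_k(\lambda)e^{-\lambda}$. Hence $\mathbf1(e^{-\psi}a)\ne0$ by Propositions~\ref{gauss} and~\ref{sequence}(2).
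\end{proof}

\section{Applications and examples}\label{appl}

\subsection{Crossed products by free minimal actions}
A CND function on $\Gamma$ pulls back to one of the same order on any transformation groupoid $\Gamma\ltimes X$. Likewise, $\Gamma\ltimes X$ is $p$-tame whenever $\Gamma$ is. By Elek's theorem \cite{E}, every countably infinite group has a free minimal action on the Cantor set with an invariant probability measure $\nu$. In the next three proofs, $X$ denotes such a system.

\begin{lem}\label{transfer}
Let $1<p<\infty$. Suppose that $a\in F^p(\Gamma)$ satisfies $j(a)=0$ and $\mathbf1(e^{-\psi}a)\ne0$ for some CND function $\psi$. Then $F^p(\Gamma\ltimes X)$ is not simple.
\end{lem}
\begin{proof}
The natural contraction $F^p(\Gamma)\to F^p(\Gamma\ltimes X)$ sends $a$ to an element $a'$ of the proper ideal $\ker j$. In the Koopman representation on $L^p(X,\nu)$, the element $e^{-\psi}a'$ multiplies constant functions by $\mathbf1(e^{-\psi}a)$. So $a'\ne0$.
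\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{B} gives (1)$\Rightarrow$(2), and Theorem~\ref{known}(3) gives (2)$\Rightarrow$(3). For a minimal groupoid the intersection property implies simplicity \cite[Lemmas 5.2 and 5.4]{BKM2}, so (3)$\Rightarrow$(4).

Suppose that $\beta\ge\beta_p$. If $p\ne2$, apply Theorem~\ref{critical} with $p_0=\min(p,p')$. Then (4) fails by Lemma~\ref{transfer}. If $p=2$, take the free group on two generators. Its word length is CND \cite{H} and has order $1$. By non-amenability, $\mathbf1$ does not vanish on $\ker\Lambda_2$. So Lemma~\ref{transfer} applies with $\psi=0$, and again (4) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
If $P=\{2\}$, take the free group on two generators. If $P=[p_0,p_0']$ with $1<p_0<2$, take the group of Theorem~\ref{critical}. In both cases Lemma~\ref{transfer} applies for $p\in P$, and Theorem~\ref{B} applies for $p\notin P$. A CND function of finite order is proper, so these groups have the Haagerup property.

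In the remaining case $P$ is open. Write it as an increasing union of intervals $P_n=[p_n,p_n']$ with $1<p_n<2$. Take the corresponding $\Gamma_n,\psi_n,a^{(n)}$ from Theorem~\ref{critical}, and put
\[
\Gamma:=\bigoplus_{n\ge1}\Gamma_n,\qquad\psi(\gamma):=\sum_n\psi_n(\gamma_n),\qquad\psi_0(\gamma):=\sum_nn\,1_{\{\gamma_n\ne1\}} .
\]
Both functions are CND, and $\psi+\psi_0$ is proper. The set $\{\psi_0\le n\}$ lies in $\Gamma_1\times\dots\times\Gamma_n$, where $\psi$ has order at most $\beta_{p_n}$. So $\Gamma$ is $p$-tame for all $p\notin P$, and Theorem~\ref{B} gives simplicity. For $p\in P_n$, apply Lemma~\ref{transfer} to the image of $a^{(n)}$ in $F^p(\Gamma)$.
\end{proof}

\begin{ex}
Let a countable group act on a CAT(0) cube complex, properly for the edge metric. This metric gives a proper integer-valued CND function. So for $2\notin P$, every minimal topologically free action on a compact space $X$ has simple full algebras $F^P(\Gamma\ltimes X,\LL)$.

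If a finitely generated group has a Hilbert space cocycle with $\|b(\gamma)\|\ge c|\gamma|^\alpha$, then $\|b\|^2$ has order at most $1/(2\alpha)$. So the group is $p$-tame when $\alpha>\frac1\pi\arccos|1-2/p|$. For $p=2$ this is the bound of \cite{GK}. Our optimality result concerns the order of CND functions on countable groups. We do not claim optimality of this compression bound among finitely generated groups.
\end{ex}

\subsection{Uniform Roe algebras}
Chung and Du \cite{CD} identified the $\ell^p$ uniform Roe algebra of a bounded geometry space with the reduced $L^p$-operator algebra of its coarse groupoid, which is principal, Hausdorff and $\sigma$-compact. They showed that all ideals come from open invariant sets if the space has property~A or if $p\in\{1,\infty\}$. Theorem~\ref{lattice} gives the same conclusion whenever the coarse groupoid is $p$-tame. In that case every ghost, that is, every element whose matrix entries vanish at infinity, is compact by Theorem~\ref{synth}.

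\begin{ex}
Arzhantseva, Guentner and \v Spakula \cite{AGS} constructed a coarse disjoint union of finite graphs of bounded degree that fails property~A, and whose integer-valued wall metrics are uniformly coarsely equivalent to the graph metrics. Join base points of consecutive components by segments of integer lengths tending to infinity. Together with the wall metrics, this gives a metric that extends to a proper integer-valued CND function on the coarse groupoid. Hence for every $p\in(1,\infty)\setminus\{2\}$ all ideals of the $\ell^p$ uniform Roe algebra come from open invariant sets, and all ghosts are compact. For $p=2$, compactness of all ghosts is equivalent to property~A by the theorem of Roe and Willett \cite{RW}. So that theorem holds for no other $p\in(1,\infty)$.
\end{ex}

\end{document}
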